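\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\theta}
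\newcommand{\vp}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{\Large\bf Representations of the twisted quantum affine superalgebras
of types $D(m+1,n)^{(2)}$ and $A(2m,2n)^{(4)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional irreducible representations of the
Drinfeld--Jimbo quantum affine superalgebras associated with
$\osp_{2m+2|2n}^{(2)}$ and, for $m\ne n$, with $\sll_{2m+1|2n+1}^{(4)}$.
Here $m,n\geqslant 1$ and $q$ is not a root of unity. The highest weights are
described by Drinfeld polynomials and one further condition, which is computed
by a chain of odd reflections. In the second series the highest weight spaces
are Clifford modules for the algebra of odd symmetric functions.
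\end{abstract}

\section{Introduction}

Chari and Pressley parametrized the finite-dimensional irreducible
representations of both untwisted and twisted quantum affine algebras by
Drinfeld polynomials \cite{cp:qa,cp:tq}. For superalgebras, such a
classification is known in the untwisted type $A$ \cite{z:rq,lz:rq} and in
type $D(2,1;\al)$ \cite{d21}. Xu and Zhang \cite{xz:dr} obtained it for the
series $\osp_{1|2n}^{(1)}$, $\sll_{1|2n}^{(2)}$ and $\osp_{2|2n}^{(2)}$, which
have no isotropic real roots. For the orthosymplectic Yangians of types $B$
and $D$, necessary conditions were found by Molev and Ragoucy \cite{mr:rb} and
Molev \cite{m:rd}, and Huang and Lu \cite{hl:fd} have recently proved that they
are sufficient. As far as we know, the problem has remained open for the
twisted series with isotropic roots.

We solve it for the two series whose Dynkin diagrams end in a short root on
both sides. These are $\osp_{2m+2|2n}^{(2)}$ and $\sll_{2m+1|2n+1}^{(4)}$ with
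$m,n\geqslant1$, where $m\ne n$ in the second case
(Theorem~\ref{thm:main}). The first series corresponds to the generalized
quantum groups of type $B$, which arise from the tetrahedron equation
\cite{kos:te}; see also \cite{klo:or}. The remaining twisted algebras
$\sll_{N|2n}^{(2)}$ are not considered here.

No Drinfeld presentation is used. We define highest weights by means of
$L$-operators and a subalgebra of affine rank one. In the second series, the
part of this subalgebra which acts on the highest weight space is the
noncommutative algebra of odd symmetric functions \cite{ek:ha,ekl:on}. One of
the finite-dimensionality conditions cannot be seen from the standard ordering
of the weights. As in \cite{mr:rb,m:rd}, we expose it by odd reflections
\cite{m:or,l:no} followed by a reduction of rank. The main calculation compares
the two rank one subalgebras at the ends of this chain of reflections
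(Proposition~\ref{prop:trans}). Two verifications concerning the vector and
oscillator representations are placed in the Appendix.

\section{Definitions and preliminaries}\label{sec:def}

Fix $q\in\CC^*$ which is not a root of unity, and $\ka\in\{0,1\}$. Let
$\ell=m+n$, where either $m,n\geqslant 1$ or $\ell=1$. The case $\ell=1$, called
{\em rank one}, is auxiliary. If $\ka=1$, we assume that $m\ne n$. Modules and
submodules are $\ZZ_2$-graded, and tensor products and commutators follow the
sign rule. A scalar power series or polynomial is {\em normalized} if its
constant term is $1$.

Set $Q=\ZZ\ve_1\oplus\dots\oplus\ZZ\ve_\ell$. Equip $Q\oplus\ZZ\de$ with a
bilinear form for which $\ve_1,\dots,\ve_\ell,\de$ are orthogonal, and with a
parity, by
\[
|\ve_i|=\begin{cases}0,&i\leqslant m,\\ 1,&i>m,\end{cases}\qquad
(\ve_i,\ve_i)=(-1)^{|\ve_i|},\qquad |\de|=\ka,\qquad(\de,\de)=0.
\]
Put $q_i=q^{(\ve_i,\ve_i)}$ and $\chi(\al,\be)=(-1)^{|\al||\be|}q^{(\al,\be)}$.
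The simple roots are
\[
\al_0=\de-\ve_1,\qquad \al_i=\ve_i-\ve_{i+1}\quad(0<i<\ell),\qquad
\al_\ell=\ve_\ell.
\]
The Hopf superalgebra $\wt\U$ is generated by elements $e_i,f_i$ of degrees
$\pm\al_i$ and commuting even elements $k_i^{\pm1}$, where
$0\leqslant i\leqslant\ell$, with
\begin{gather*}
k_ie_jk_i^{-1}=q^{(\al_i,\al_j)}e_j,\qquad
k_if_jk_i^{-1}=q^{-(\al_i,\al_j)}f_j,\qquad
[e_i,f_j]=\de_{ij}(k_i-k_i^{-1}),\\
\De(e_i)=e_i\ot1+k_i\ot e_i,\qquad \De(f_i)=f_i\ot k_i^{-1}+1\ot f_i,\qquad
\De(k_i)=k_i\ot k_i.
\end{gather*}
The {\em quantum affine superalgebra} $\U$ is the quotient of $\wt\U$ by the
radicals of the standard pairing between the subalgebras $\wt\U^+$ and
$\wt\U^-$ generated by the $e_i$ and the $f_i$; see \cite{y:dr}. It is of type
$\osp_{2m+2|2n}^{(2)}$ for $\ka=0$ and of type $\sll_{2m+1|2n+1}^{(4)}$ for
$\ka=1$. We write $\U^\pm$ for the images of $\wt\U^\pm$, and $\B$ for the
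subalgebra generated by $\U^+$ and the $k_i^{\pm1}$. The {\em weight} of an
element is its degree modulo $\de$, regarded as an element of $Q$.

By a {\em $\U$-module} we mean a $Q$-graded module $M=\bigoplus M_\mu$ such that
$k_i$ acts on $M_\mu$ as $c_i\,q^{(\al_i,\mu)}$ for some constants $c_i$. It has
{\em type $1$} if all $c_i=1$. Every finite-dimensional irreducible
representation of $\U$ has such a grading, unique up to a shift. Two
representations are {\em similar} if they are isomorphic up to a parity change
and an automorphism $e_i\mapsto e_i$, $f_i\mapsto\pm f_i$, $k_i\mapsto\pm k_i$,
with one sign for each $i$.

A {\em $\B$-module} will mean a $Q$-graded $\U^+$-module on which $k_i$ acts as
$q^{(\al_i,\mu)}$. We call $\B$-modules {\em equivalent} if they differ by a
shift of the grading and a parity change. A $\U$-module gives a $\B$-module by
forgetting the $f_i$ and the $c_i$. The {\em twist} $M(x)$ of a module $M$ is
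obtained by replacing $e_0,f_0$ with $x^{-1}e_0,xf_0$. Let $\Oc$ be the class
of $\B$-modules with finite-dimensional weight spaces for which every
coordinate $\mu_i$ of the weights $\mu=\sum\mu_i\ve_i$ is bounded above. Let
$\Oc_\U$ consist of those which come from $\U$-modules.

A {\em triple} of degree $\al=\sum r_i\al_i$ consists of $e\in\U^+$ and
$f\in\U^-$ of degrees $\pm\al$ and $k=\prod k_i^{r_i}$ such that
$[e,f]=k-k^{-1}$. Suppose that $(\al,\al)\ne0$. If $e\xi=0$ and $k\xi=c\xi$,
then $ef^r\xi$ equals $(c^2-\chi(\al,\al)^{r-1})f^{r-1}\xi$ times a nonzero
constant. As for $\sll_2$, this has the following consequence.
\begin{itemize}
\item[(W)] If $e$ and $f$ are locally nilpotent on a $\U$-module $M$, then the
set of weights is invariant under an affine reflection whose linear part is
the reflection in $\al$. If $\mu$ and $\mu-N\al$ are the extreme weights on a
line parallel to $\al$, then $k^2=\chi(\al,\al)^N$ on $M_\mu$.
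\end{itemize}

Let $(e,f,k)$ and $(e',f',k')$ be triples of degrees $\al$ and $\be$ with
$[e,f']=[e',f]=0$ and $p=q^{(\al,\be)}\ne1$. Put $E=ee'-\chi(\al,\be)e'e$ and
$F=f'f-\chi(\al,\be)^{-1}ff'$. With $\eta=(-1)^{|\al||\be|}$, expanding the
brackets gives
\begin{equation}\label{merge}
\begin{gathered}
{}[E,f]=\eta(p-p^{-1})e'k^{-1},\qquad [E,f']=(1-p^2)ek',\\
[e,F]=\eta(1-p^{-2})f'k,\qquad [e',F]=(p^{-1}-p)fk'^{-1},\\
[E,F]=(p^{-1}-p)\big(kk'-(kk')^{-1}\big).
\end{gathered}
\end{equation}
By induction, $e_{[i,j]}=\ad(e_j\cdots e_{i+1})(e_i)$ belongs to a triple of
degree $\al_i+\dots+\al_j$. We denote its second member by $f_{[i,j]}$.

The next statement is a super-analogue of a result of \cite{bt:im,b:im}.

\begin{prop}\label{prop:borel}
In a $\U$-module with finite-dimensional weight spaces, every graded
$\U^+$-submodule is a $\U$-submodule.
\end{prop}

\begin{proof}
Apply \eqref{merge} with $e=e_\ell$ and $e'=e_{[0,\ell-1]}$. The elements $E,F$
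have degrees $\pm\de$, and $[E,F]$ acts as a scalar. Hence the operators
$\partial=[E,\,\cdot\,]$ and $\partial'=[F,\,\cdot\,]$ on the
finite-dimensional spaces $\Hom(M_\mu,M_\nu)$ commute up to sign. Let $y$ be the
restriction of $f$ or $f'$ to $M_\mu$. By \eqref{merge}, $y$ is a multiple of
$\partial'\partial y$. So $y$ lies in the image of every power of $\partial$,
and therefore in the span of the $\partial^ry$ with $r\geqslant1$. These are
restrictions of elements of $\B$. Thus a graded $\U^+$-submodule is stable
under $f_\ell$ and $f_{[0,\ell-1]}$. The second line of \eqref{merge} shows
that stability under $f_{[0,j]}$ implies stability under $f_j$ and
$f_{[0,j-1]}$.
\end{proof}

It follows that $\Oc_\U$ is closed under subquotients. It is also closed under
twists and tensor products. Indeed, the constants $c_i$ of the first factor
only rescale the $e_i$ on the second factor, and this amounts to a twist.

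The {\em vector representation} $V$ has basis vectors $v_{\pm i}$
($1\leqslant i\leqslant\ell$) of weight $\pm\ve_i$ and parity $|\ve_i|$, and
$v_0,v_{0'}$ of weight $0$ and parities $0,\ka$. The generator $e_i$ acts with
coefficient $1$ along the arrows labelled $i$ in the cycle
\[
v_1\xrightarrow{0}v_{0'}\xrightarrow{0}v_{-1}\xrightarrow{1}\cdots
\xrightarrow{\ell-1}v_{-\ell}\xrightarrow{\ell}v_0\xrightarrow{\ell}v_\ell
\xrightarrow{\ell-1}\cdots\xrightarrow{1}v_1.
\]
We take $c_i=1$ and let $f_i$ act along the reversed arrows, with the
coefficients forced by the relation for $[e_i,f_i]$. Write
$V=V_+\oplus V_0\oplus V_-$, where $V_\pm$ is the span of the $v_{\pm i}$.

For $b\in\CC^*$ let $Z(b)$ be the irreducible module for an operator $\ze$ of
parity $\ka$ with $\ze^{1+\ka}=b$. Its dimension is $1+\ka$. Let $\mathcal F_j$
have the basis $|r\rangle$ of weight $-r\ve_j$ and parity $r|\ve_j|$, where
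$r\in\{0,1\}$ if $j=\ell$ or $j>m$, and $r\geqslant0$ otherwise. Set
$a_j^+|r\rangle=|r+1\rangle$ and $a_j|r\rangle=[r]\,|r-1\rangle$, where
$[r]=(q^r-q^{-r})/(q-q^{-1})$. The {\em oscillator representation}
(cf.~\cite{kos:te}) is $W(b)=Z(b)\ot\mathcal F_1\ot\dots\ot\mathcal F_\ell$ with
\[
e_0=\ze a_1^+,\qquad e_i=a_ia_{i+1}^+\quad(0<i<\ell),\qquad e_\ell=a_\ell.
\]
The relations of $\wt\U$ hold when the $f_i$ are suitable multiples of
$\ze^{-1}a_1$, $a_i^+a_{i+1}$, $a_\ell^+$. Here $c_i=1$ for $0<i<\ell$,
$c_\ell^2=\chi(\al_\ell,\al_\ell)$ and $(c_0c_\ell)^2=(-1)^\ka$.

\begin{lem}\label{lem:VW}
The actions of $\wt\U$ on $V$ and $W(b)$ factor through $\U$.
\end{lem}

This is proved in the Appendix.

\section{Highest weight representations}

\subsection{$L$-operators}

Let $\Theta\in\U^-\widehat\ot\,\U^+$ be the quasi-$R$-matrix, and let $\Pi$ act
as $q^{-(\mu,\nu)}$ on a product of weight spaces of weights $\mu,\nu$. For a
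finite-dimensional graded $\U^-$-module $X$ and a $\B$-module $M$, let $L^X(x)$
be the action of $\Theta\Pi$ on $X(x)\ot M$. It is a matrix whose entries are
power series in $x$. Its {\em coefficients} are operators on $M$, which agree
with elements of $\U^+$ up to scalar factors on weight spaces. We use the
standard properties of the universal $R$-matrix \cite[Ch.~7]{j:lq},
\cite{kt:tq}.
\begin{itemize}
\item[(L1)] We have $L^{X\ot Y}=L_2^YL_1^X$. The $L$-operator on $M\ot M'$ is
the product of those on $M$ and $M'$. The super-transpose of $(L^X)^{-1}$ is the
$L$-operator of a dual of $X$.
\item[(L2)] If $X$ is a $\U$-module of type $1$, then
$\De(u)L^X(x)=L^X(x)\De^{\op}(u)$ on $X(x)\ot M$ for $u\in\B$. This holds for
all $u\in\U$ if $M$ is also a $\U$-module of type $1$.
\item[(L3)] If $Y$ is a finite-dimensional $\U$-module, then there is a
constant $c\ne0$ such that
\begin{equation}\label{RLL}
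R\,L_1^X(cx)L_2^Y(y)=L_2^Y(y)L_1^X(x)\,R,\qquad R\in\End(X\ot Y)[[x/y]].
\end{equation}
\end{itemize}
For $Y$ of type $1$ we have $c=1$, and $R$ is $L^X(x)$ acting on $Y(y)$. In
general the constants $c_i$ of $Y$ rescale the $f_i$ on $X$. Then $R$ is this
operator with $x$ rescaled, multiplied on both sides by operators which are
scalar on weight spaces.

Let $\ta$ be a real linear function on $Q$, and put $\ta_i=\ta(\ve_i)$. It
assigns a {\em $\ta$-degree} to weight vectors and to homogeneous operators.
Since $\Theta$ has leading term $1$, induction on the height of its components
gives a factorization $R=R_-R_0R_+$. Here $R_0$ is invertible and has
$\ta$-degree $0$ in the second tensor factor, while the terms of $R_+-1$ and
$R_--1$ have positive and negative $\ta$-degree there. All three factors
preserve the total weight.

Let $M^\ta$ be the sum of the weight spaces of $M$ on which $\ta$ is maximal.
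Write $\langle\,\cdot\,\rangle$ for the restriction of an operator to $M^\ta$
followed by the projection to $M^\ta$, and set
$D^X(x)=\langle L^X(x)\rangle$. This matrix is block diagonal, with one block
for each $\ta$-degree in $X$. Let $Y=V$, or let $\ell=1$ and $Y=W(1)$. In both
cases each $e_i$ occurs as the lowest coefficient of an entry of $L^Y$. The
following lemma is a form of the Gauss decomposition; cf.~\cite{kt:tq}.

\begin{lem}\label{lem:gauss}
Suppose that the $\B$-module $M$ is generated by $M^\ta$. Then
\begin{align}
R_0\,D_1^X(cx)D_2^Y(y)&=D_2^Y(y)D_1^X(x)\,R_0,\label{RDD}\\
\big\langle L_1^X(cx)L_2^Y(y)\big\rangle&=R_+^{-1}D_1^X(cx)D_2^Y(y)\,R_+.
\label{LLD}
\end{align}
Moreover, the following statements hold.
\begin{itemize}
\item[\rm(i)] $M$ is generated from $M^\ta$ by the coefficients of $L^Y$ of
negative $\ta$-degree.
\item[\rm(ii)] The elements of $\U^+$ of $\ta$-degree $0$ act on each weight
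space of $M^\ta$ as polynomials in the coefficients of $D^Y$.
\item[\rm(iii)] Let $M$ be irreducible and let $g(x)$ be a scalar series. If
$g(x)D^V(x)$ is a polynomial of degree at most $d$, then so is $g(x)L^V(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M'$ be the sum of the images of the coefficients in (i), and let
$\pi:M\to M/M'$ be the projection. Restrict the operators
\[
\Xi=\pi L_1^X(cx)L_2^Y(y),\qquad \Upsilon=\pi L_2^Y(y)L_1^X(x)
\]
to $M^\ta$. In the factor $\End Y$, the terms of $\Xi$ have nonnegative
$\ta$-degree and those of $\Upsilon$ have nonpositive $\ta$-degree. By
\eqref{RLL},
\[
R_0\,(R_+\Xi R_+^{-1})=(R_-^{-1}\Upsilon R_-)\,R_0.
\]
Hence both sides equal their parts of degree $0$. In particular,
$\Xi=R_+^{-1}\pi L_1^X(cx)D_2^Y(y)R_+$.

By (L1), the products of $k$ coefficients of $L^Y$ have the same span as the
coefficients of $L^X$, where $X$ runs over the tensor products of $k$ twists of
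$Y$. Induction on $k$ now gives $M=M^\ta\oplus M'$, which implies (i). So $\pi$
is the projection to $M^\ta$, and we obtain \eqref{RDD} and \eqref{LLD}. The
same induction applied to \eqref{LLD} gives (ii).

For (iii), note that $R$ and $R_+$ involve no positive powers of $y$. By
\eqref{LLD}, the series $\langle L_1^X(x)g(y)L_2^V(y)\rangle$ involves no $y^r$
with $r>d$, for any $X$. Since $M$ is irreducible, these coefficients of
$g(y)L^V(y)$ kill $M^\ta$. By \eqref{RLL} they kill $M$.
\end{proof}

If $M$ is irreducible and $M^\ta\ne0$, then $M^\ta$ is irreducible under the
elements of $\ta$-degree $0$, and it determines $M$ as the irreducible quotient
of the induced module. By (ii), $M^\ta$ has no proper nonzero graded subspace
stable under the coefficients of $D^V$.

We need only a part of the matrix $R$ for $X=Y=V$. It is computed in the
Appendix. Let $\tau$ be the graded flip, and put $q_{-i}=q_i$.

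\begin{lem}\label{lem:R}
Put $z=x^2/y^2$. After division by an invertible scalar series, $R$ acts on
$V_+\ot V_+$ and on $V_-\ot V_-$ as the Perk--Schultz matrix
\begin{equation}\label{PS}
R(v_i\ot v_j)=\begin{cases}
(q_i^{-1}-q_iz)\,v_i\ot v_i,&i=j,\\
(1-z)\,v_i\ot v_j+(q^{-1}-q)\,\tau(v_i\ot v_j),&i<j,\\
(1-z)\,v_i\ot v_j+(q^{-1}-q)\,z\,\tau(v_i\ot v_j),&i>j,
\end{cases}
\end{equation}
and its diagonal block on $V_0\ot V_+$ is the scalar $1-z$.
\end{lem}

\subsection{Odd reflections}

Let $m,n\geqslant1$ and let $M\in\Oc$ be irreducible. Take $\ta=\si$, where all
$\si_i=1$. The space $M^\si$ is finite-dimensional. Denote the blocks of
$D^V(x)$ on $V_+$, $V_0$, $V_-$ by $T(z)=[t_{ij}(z)]$, $D_0(x)$, $T^-(z)$. The
first and the last depend only on $z=x^2$, because the two arrows labelled $0$
are consecutive. On $V_0\ot V_+$ the operator $R_0$ is the diagonal block of
$R$. So \eqref{RDD} and Lemma~\ref{lem:R} show that {\em the coefficients of $T$
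super-commute with those of $D_0$}.

The entries of $L^V$ from $V_+$ to $V_0\oplus V_-$ kill $M^\si$. Hence the block
of $(L^V)^{-1}$ on $V_+$ acts on $M^\si$ as $T^{-1}$. The dual of $V$ is given by
the same cycle, so it is a twist of $V$. By (L1), there is a constant $\xi$,
independent of $M$, such that
\begin{equation}\label{dual}
T^-(\xi z)\ \text{is the super-transpose of}\ T(z)^{-1},
\end{equation}
once $v_{-i}$ is identified with a multiple of the dual vector $v_i^*$.

An ordering $w=(w_1,\dots,w_\ell)$ of $1,\dots,\ell$ defines the chamber
$\ta_{w_1}>\dots>\ta_{w_\ell}>0$. For $\ta$ in this chamber, all coefficients of
$D^V$ have weight $0$. So $M^\ta$ is a single weight space. It is locally
constant in $\ta$, and so it depends only on $w$. Denote it by $H^w$. By
continuity, $H^w\subset M^\ta$ for all $\ta$ in the closed chamber.

If all $\ta_i>0$, then the coefficients of $D^V$ have $\si$-degree $0$, so that
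$M^\ta\subset M^\si$. Restricting \eqref{LLD} to tensor powers of $V_+$ and
using \eqref{dual}, we see that the blocks inside $V_-$ are expressed through
those inside $V_+$. Thus $M^\ta$ is irreducible under $D_0$ and the blocks of
$T$.

On $H^w$ the series $t_{ii}(z)$ commute with each other by \eqref{RDD}, and they
commute with $D_0$. So they act as scalars, and $H^w$ is irreducible under the
coefficients of $D_0$. Let $\la_i^w(z)$ be the eigenvalue of $t_{ii}(z)$ divided
by its constant term.

The $RTT$-relation for the restriction of \eqref{PS} to two indices $i,j$
defines the $q$-Yangian of $\gl_2$ or $\gl_{1|1}$. We recall two facts about its
finite-dimensional irreducible modules. Let $\la_i(z),\la_j(z)$ be the
normalized eigenvalues of $t_{ii}(z),t_{jj}(z)$ on the extreme vector in the
direction $\ve_i-\ve_j$.
\begin{itemize}
\item[(Y1)] If $q_i=q_j$, then $\la_i(z)/\la_j(z)=P(q_i^2z)/P(z)$ for a
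normalized polynomial $P$. See \cite{t:im} and \cite[Sec.~3]{gm:rt}; by
\cite{bt:im}, the $q$-Yangian and the whole quantum affine algebra give the same
condition.
\item[(Y2)] If $q_i\ne q_j$, then $\la_i/\la_j=\vp/\psi$ for coprime normalized
polynomials $\vp,\psi$. Up to a one-dimensional factor, the module is a tensor
product of $d=\max(\deg\vp,\deg\psi)$ two-dimensional modules
\cite[Sec.~4]{z:rtt}. On the two basis vectors of a factor, the normalized
eigenvalues have the form $(1-az,1-bz)$ and $(1-q_i^{-2}az,1-q_i^{-2}bz)$.
\end{itemize}

\begin{prop}\label{prop:odd}
Let $i$ immediately precede $j$ in $w$, and let $w'$ be obtained by swapping
them. If $q_i=q_j$, then $\la_i^w/\la_j^w$ has the form given in {\rm(Y1)}. If
$q_i\ne q_j$, then $\la_i^w/\la_j^w=\vp/\psi$ as in {\rm(Y2)}, and
\begin{equation}\label{oddrefl}
\la_i^{w'}(z)=\la_i^w(z)\frac{\vp(q_i^{-2}z)}{\vp(z)},\qquad
\la_j^{w'}(z)=\la_j^w(z)\frac{\psi(q_i^{-2}z)}{\psi(z)},
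\end{equation}
while the other series are unchanged. In this case the weight of $H^{w'}$ is
that of $H^w$ minus $d(\ve_i-\ve_j)$. Up to parity, $H^w$ and $H^{w'}$ are
isomorphic as modules over the coefficients of $D_0$.
\end{prop}

\begin{proof}
Take a generic point $\ta$ of the common wall of the two chambers. By
\eqref{RDD}, the block $T'$ of $T$ with indices $i,j$ satisfies the
$RTT$-relation on $M^\ta$. Let $k\ne i,j$, and form the tensor product of
$\CC v_k$ and $\CC v_i+\CC v_j$ with the space of larger $\ta$-degree in second
place. There $R_0$ is the diagonal block of $R$, which is a scalar. So $t_{kk}$
commutes with $T'$, and it is a scalar on $M^\ta$. Therefore $M^\ta$ is
irreducible under the super-commuting families $T'$ and $D_0$. As a $T'$-module
it is then a sum of copies of one irreducible module, up to parity. Its extreme
weight spaces are $H^w$ and $H^{w'}$, so (Y1) and (Y2) apply. Finally, some
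homogeneous polynomial in the coefficients of $T'$ gives a nonzero map
$H^w\to H^{w'}$, and this map super-commutes with $D_0$.
\end{proof}

\subsection{The rank one case}\label{sec:one}

In this subsection $\ell=1$ and $\ta_1=1$. We call $M^\ta$ the {\em top} of $M$.
Let $I$ be the left ideal of $\U^+$ generated by the elements of positive
weight. The weight zero part $\Ac$ of $\U^+/I$ is an algebra, graded by the
multiples of $\de$. It acts on the tops of $\B$-modules, and every $\Ac$-module
is the top of an induced module. Put $t_i=\chi(\al_i,\al_i)$ and
\[
e_i^{(r)}=e_i^r\prod_{s=1}^r\frac{1-t_i}{1-t_i^s},\qquad
p_r=\chi(\al_1,\al_0)^{-r(r-1)/2}e_1^{(r)}e_0^{(r)},\qquad
p(u)=\sum_{r\geqslant0}p_ru^r.
\]
We have $\De(e_i^{(r)})=\sum_{a+b=r}e_i^{(a)}k_i^b\ot e_i^{(b)}$, and $k_0k_1$
acts as $1$. It follows that $p(u)$ acts on a tensor product of tops as
$p(u)\ot p(u)$. The top of $W(b)$ is isomorphic to $Z(b)$ with $p(u)=1+\ze u$.
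Hence on $Z(b_1)\ot\dots\ot Z(b_N)$ we have
\begin{equation}\label{elem}
p(u)=(1+y_1u)\cdots(1+y_Nu),\qquad y_i^{1+\ka}=b_i,\qquad
y_iy_j=(-1)^\ka y_jy_i\quad(i\ne j).
\end{equation}

\begin{lem}\label{lem:basis}
The monomials $p_{r_1}\cdots p_{r_s}$ with
$1\leqslant r_1\leqslant\dots\leqslant r_s$ form a basis of $\Ac$.
\end{lem}

\begin{proof}
Their images under \eqref{elem} have distinct leading monomials for large $N$,
so they are linearly independent. It remains to bound the graded dimension of
$\Ac$. Apply Lemma~\ref{lem:gauss} to $M=\U^+/I$ and $X=Y=W(1)$. The matrix
$D^Y$ has two blocks. As a $\U^-$-module, the dual of $Y$ is a twist of $Y$ up
to shift and parity. So the argument for \eqref{dual} expresses the lower block
through the upper one. The upper block has the form
$\sum_rx^r\ze^{-r}\ot h_r$ with $h_0=1$. Thus the elements $h_r$, of degree
$r\de$, generate $\Ac$.

On the tensor square of the upper block, the constant term of $R_0$ is a nonzero
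scalar. For $r<s$, the coefficient of $x^ry^s$ in \eqref{RDD} therefore
expresses $h_sh_r$ through $h_rh_s$ and the products of $h_{r-j}$ and $h_{s+j}$
with $j>0$. The latter have a larger sum of squares of the indices. Hence the
ordered monomials in the $h_r$ span $\Ac$.
\end{proof}

If $\ka=0$, then $\Ac$ is the algebra of symmetric functions. For a normalized
series $P$, let $H(P)$ be the one-dimensional module with $p(u)=P(u)$.

Let $\ka=1$. Then \eqref{elem} identifies $\Ac$ with the algebra of odd
symmetric functions. On $Z(b)\ot Z(b')$ we have
\[
p_1^2=b+b',\qquad p_2^2=-bb',\qquad p_1p_2=-p_2p_1.
\]
If $b+b'\ne0$, these relations have a unique irreducible module up to parity.
If $b'=-b$, the composition factors are the two one-dimensional modules with
$p(u)=1\pm bu^2$. So the set of composition factors of \eqref{elem}, up to
parity, does not depend on the order of the $b_i$.

For either value of $\ka$ and any normalized series $F$, there is a
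one-dimensional $\Ac$-module $E(F)$ with $p(u)=F(u^2)$. For polynomials $F$ we
get it from tensor products. The general case follows because each relation in
$\Ac$ involves finitely many $p_r$.

Let $\ka=1$ again. Call a polynomial $G(z)=\prod_{i=1}^N(1-b_iz)$ with
$b_i\ne0$ {\em reduced} if $G(z)$ and $G(-z)$ are coprime. Let $\Ac$ act by
\eqref{elem} on an irreducible module of the Clifford superalgebra generated by
the $y_i$. Denote the tensor product of $E(F)$ with this module by $H(F,G)$. Our
treatment of these modules is modelled on that of Poletaeva and Serganova
\cite{ps:rp} for the principal $W$-algebra of the queer Lie superalgebra.

\begin{prop}\label{prop:one}
For $\ka=1$, the modules $H(F,G)$ with $G$ reduced are irreducible and pairwise
non-isomorphic, even up to parity. For both values of $\ka$, the tops of the
finite-dimensional irreducible $\B$-modules are the composition factors of the
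modules \eqref{elem}. Up to parity, these are the $H(P)$ with $P$ a polynomial
if $\ka=0$, and the $H(F,G)$ with $F$ a polynomial and $G$ reduced if $\ka=1$.
\end{prop}

\begin{proof}
Let $\ka=1$. The span of the $y_i$ carries the form
$(y,y')=\frac12(yy'+y'y)$ and the operator $J=\frac12[p_2,\,\cdot\,]$, where
$Jy_j=b_j(\sum_{i<j}y_i-\sum_{i>j}y_i)$. Neither $J$ nor $p_1=\sum y_i$ depends
on $F$. Write $(t-J)^{-1}p_1=\sum g_iy_i$, and put
\[
s(t)=\big(p_1,(t-J)^{-1}p_1\big)=\sum_jb_jg_j,\qquad
u_i=1+\sum_{j>i}b_jg_j-\sum_{j\leqslant i}b_jg_j.
\]
Then $u_{i-1}-u_i=2b_ig_i$ and $u_{i-1}+u_i=2tg_i$. Therefore
\[
\frac{1+s(t)}{1-s(t)}=\frac{u_0}{u_N}=\prod_{i=1}^N\frac{t+b_i}{t-b_i}.
\]
There are no cancellations, since $G$ is reduced. So $s(t)$ has degree $N$, and
$p_1$ is a cyclic vector for $J$. Thus the image of $\Ac$ contains all $y_i$,
which proves irreducibility. The module determines $s(t)$, and hence $G$. The
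trace of $p(u)$ then determines $F$.

Every composition factor of \eqref{elem} is the top of a subquotient of
$W(b_1)\ot\dots\ot W(b_N)$, which is finite-dimensional. Conversely, let $H$ be
the top of a finite-dimensional irreducible module. There is $N$ such that
$p_rH=0$ for all $r>N$. This settles the case $\ka=0$.

For $\ka=1$, Lemma~\ref{lem:basis} shows that $H$ is a module over the algebra
of odd symmetric polynomials in $N$ anticommuting variables $y_i$. The algebra
of all polynomials in the $y_i$ is a graded free module of finite rank over it
\cite[Sec.~2.2]{ekl:on}. So $H$ embeds in the induced module, and it is a
composition factor of a finite-dimensional irreducible module for the $y_i$. On
such a module the $y_i^2$ are scalars, and $y_i=0$ whenever $y_i^2=0$. Hence $H$
is a composition factor of a module \eqref{elem}. Reorder the $b_i$ so as to
split off as many pairs $b,-b$ as possible. We find that its composition factors
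are the $H(F,G)$ with $G$ reduced and
\begin{equation}\label{FFG}
\prod_i(1-b_iz)=F(z)F(-z)G(z).\qedhere
\end{equation}
\end{proof}

Replace $V$ by a twist for which $p_2v_1=-v_1$. On the top of a module, let
$\la(x^2)$ be the entry of $D^V(x)$ at $v_1$ divided by its constant term, and
let $D_0(x)$ be the block on $V_0$. Their coefficients lie in $\Ac$. Set
$K(x)=\la(x^2)^{-1}D_0(x)$.

\begin{lem}\label{lem:K}
Tensoring an $\Ac$-module with $E(F)$ multiplies $K(x)$ by
$F(x^2)/F(q_1^2x^2)$. The coefficients of $K(x)$ generate $\Ac$.
\end{lem}

\begin{proof}
The top of $V(y)$ is $E(1-y^{-2}z)$, and for this module the first claim follows
from Lemma~\ref{lem:R} and (L1). It extends to polynomials by tensor products
and to series by truncation.

By Lemma~\ref{lem:gauss}, $\Ac$ is generated by the coefficients of $K(x)$ and
of the entries at $v_{\pm1}$. These two entries are even in $x$. So in each odd
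degree the coefficients of $K(x)$ span $\Ac$ modulo products of elements of
lower degrees. In degree $2r$ this quotient is spanned by $p_{2r}$. The module
$E(1+z^r)$ kills all such products, but the coefficient of $x^{2r}$ in $K(x)$
acts on it as $1-q_1^{2r}\ne0$.
\end{proof}

\subsection{Reduction to rank one}

Return to $m,n\geqslant1$. For $1\leqslant j\leqslant\ell$ put
\[
E_0=\nu_j\,e_{[0,j-1]},\qquad E_1=e_{[j,\ell]},\qquad\nu_j\in\CC^*;
\]
cf.~\cite{b:bg}. Their degrees $\de-\ve_j$ and $\ve_j$ are the simple roots of a
rank one algebra. We denote the corresponding objects of Sec.~\ref{sec:one} by
$\B_j$, $\Ac_j$ and $K_j(x)$. The elements $E_0,E_1$ kill $v_{\pm i}$ for
$i\ne j$. On $V^{(j)}=\CC v_j\oplus V_0\oplus\CC v_{-j}$ they act as in a twist
of the rank one vector representation. We fix $\nu_j$ so that $p_2v_j=-v_j$.
This determines $\nu_j$ up to sign.

\begin{prop}\label{prop:face}
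Let $M\in\Oc$ be irreducible and let $w$ be an ordering with $w_\ell=j$. Take
$\ta$ with $\ta_{w_1}>\dots>\ta_{w_\ell}=0$. Then $E_0,E_1$ make $M^\ta$ an
irreducible $\B_j$-module with top $H^w$. The block of $D^V(x)$ on $V^{(j)}$ is
a scalar multiple of the rank one $L$-operator of this module. In particular,
\begin{equation}\label{KD}
K_j(x)=\la_j^w(x^2)^{-1}D_0(x)\qquad\text{on }H^w.
\end{equation}
\end{prop}

\begin{proof}
The blocks of $D^V$ correspond to $V^{(j)}$ and the lines $\CC v_{\pm i}$ with
$i\ne j$. So the weights of $M^\ta$ lie on a line parallel to $\ve_j$, and $H^w$
is its top. Let $\De'(E_i)=E_i\ot1+k_i'\ot E_i$ be the rank one coproduct. The
second tensor factors in $\De(e_{[a,b]})$ are $1$ and the $e_{[a,r]}$ with
$r\leqslant b$. Hence every term of $\De(E_i)-\De'(E_i)$ has a first factor of
positive $\ta$-degree and a second factor of negative $\ta$-degree. So (L2)
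gives
\begin{equation}\label{inter}
\De'(E_i)D^V(x)=D^V(x)\De'^{\,\op}(E_i)\qquad\text{on }V(x)\ot M^\ta.
\end{equation}

Suppose that the rank one radical does not act as zero on $M^\ta$. Take a
homogeneous element $r$ of it, of minimal height, which acts nontrivially.
Modulo radical elements of smaller height, $\De'(r)=r\ot1+k\ot r$, and $r$ has
nonzero weight by \eqref{casimir} below. Since $r$ acts as zero on $V$,
\eqref{inter} gives $(k\ot r)D^V=D^V(1\ot r)$. So the kernel and the image of
$r$ are stable under the coefficients of $D^V$, and $r$ is bijective on $M^\ta$.
This is impossible, as the weights are bounded above. Thus $M^\ta$ is a
$\B_j$-module.

Let $L'(x)$ be its $L$-operator. Write the block on $V^{(j)}$ as
$\Gamma(x)L'(x)$, where $\Gamma(x)=\sum\Gamma_rx^r$. By \eqref{inter} and (L2),
$\Gamma(x)$ commutes with $x^{-1}E_0\ot1+k_0'\ot E_0$ and with $\De'(E_1)$. The
operators $y\in\End V^{(j)}$ with $[\Gamma_0,y\ot1]=0$ therefore form a graded
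subalgebra which contains $E_0$ and is stable under $\ad E_1$. The operator
$(\ad E_1)E_0$ interchanges $\CC v_0$ and $\CC v_{0'}$ and kills $v_{\pm j}$.
The operator $(\ad E_1)^2E_0$ acts along $v_{-j}\to v_{0'}\to v_j$ with nonzero
coefficients. Together with $E_0$ they generate $\End V^{(j)}$. Hence
$\Gamma_0=1\ot\ga_0$, and $\ga_0$ commutes with $E_1$. The $(v_0,v_0)$ entry of
\[
[\Gamma_1,E_0\ot1]+[\Gamma_0,k_0'\ot E_0]=0
\]
shows that $\ga_0$ commutes with $E_0$. Repeating the argument for
$(\Gamma(x)-\Gamma_0)/x$, we find that $\Gamma(x)=1\ot\ga(x)$, where $\ga(x)$
commutes with $\B_j$.

This proves \eqref{KD}, and so $H^w$ is irreducible over $\Ac_j$. The series
$\ga(x)$ and the one-dimensional blocks of $D^V$ commute with $\B_j$, so they
are scalars on $H^w$. It follows that $\B_jH^w$ is stable under $D^V$ and equals
$M^\ta$. These series are then scalars on $M^\ta$, which is therefore
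irreducible over $\B_j$.
\end{proof}

Let $\st=(1,\dots,\ell)$. The {\em highest weight} of an irreducible module
$M\in\Oc$ is the pair $(\la,H)$, where
\[
\la=(\la_1(z),\dots,\la_\ell(z)),\qquad
\la_i=\la_i^{\st}/\la_\ell^{\st},
\]
and $H$ is the irreducible $\Ac_\ell$-module $H^{\st}$, taken up to parity. Thus
$\la_\ell=1$. By Proposition~\ref{prop:odd},
\begin{equation}\label{condA}
\frac{\la_i(z)}{\la_{i+1}(z)}=\frac{P_i(q_i^2z)}{P_i(z)}\quad(i\ne m),\qquad
\frac{\la_m(z)}{\la_{m+1}(z)}\ \text{is rational},
\end{equation}
for some normalized polynomials $P_i$.

\begin{cor}\label{cor:unique}
The highest weight determines $M$ up to equivalence.
\end{cor}

\begin{proof}
Shift the grading so that $H$ has weight $0$, and put $g=\la_\ell^{\st}$. The
highest weight determines the entries of $g^{-1}D^V$ on $V_+$. By
Proposition~\ref{prop:face} it determines those on $V_0$ and at $v_{-\ell}$.
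Formula \eqref{LLD} for tensor powers of $V_+$ determines the diagonal entries of
$(g^{-1}T)^{-1}$ on $H$. By \eqref{dual}, this gives the ratios of the entries
at the $v_{-i}$. So $g^{-1}D^V$ is known. Now \eqref{LLD} determines the action
on $H$ of all weight zero products of coefficients of $g^{-1}L^V$. These
coefficients include the $e_i$.
\end{proof}

\section{Classification theorem}

\subsection{Construction of representations}

We call $H$ {\em polynomial} if it is the top of a finite-dimensional
irreducible rank one module, as in Proposition~\ref{prop:one}.

\begin{prop}\label{prop:exist}
Let $H$ be polynomial, and let $\la$ be a tuple of normalized series with
$\la_\ell=1$ which satisfies \eqref{condA}. Suppose that $\la_m/\la_{m+1}$ is
finite and nonzero at infinity. Then $(\la,H)$ is the highest weight of an
irreducible module in $\Oc_\U$.
\end{prop}

\begin{proof}
The series $\la_i$ and $p(u)$ are multiplicative on tensor products of the
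spaces $H^{\st}$. So it suffices to construct modules for a set of generators.
We will use the following consequence of (L2). Let $\mu$ be the weight of
$H^{\st}$ and let $i\geqslant1$.
\begin{itemize}
\item[$(*)$] If $\mu-\al_i$ is not a weight, then the diagonal entries of $D^V$
on $H^{\st}$ at the two ends of an arrow labelled $i$ agree up to a constant
factor.
\end{itemize}
Indeed, in this case $(e_i\ot1)D^V=D^V(e_i\ot k_i)$.

{\em Oscillator modules.} For $\ta$ as in Proposition~\ref{prop:face} we have
$W(b)^\ta=Z(b)\ot\mathcal F_j$. There $E_0$ and $E_1$ act as nonzero multiples
of $\ze a_j^+$ and $a_j$, with factors independent of $b$. So $\Ac_\ell$ acts as
in \eqref{elem} on the weight zero space of a tensor product of oscillator
modules, and all values of the parameters occur. Each composition factor of this
space under the weight zero elements of $\U^+$ is the space $H^{\st}$ of an
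irreducible subquotient. It is irreducible over $\Ac_\ell$ by
Proposition~\ref{prop:face}. Thus every polynomial $H$ occurs in an irreducible
subquotient $M_H$. By $(*)$, all $\la_i=1$ for $M_H$.

{\em The nodes $i\ne m$.} Take the first $d$ indices of one parity, and the
ordering $w$ in which the indices of that parity come first. By
Lemma~\ref{lem:R}, $D_0$ is a scalar on the subspace $V_+^{\ot d}$ of a tensor
product of twists of $V$. The fusion procedure for \eqref{PS} (see \cite{j:qa})
provides a $T$-submodule of $V_+^{\ot d}$ whose extreme vector for $w$ is the
$q$-antisymmetric tensor on the chosen indices. We obtain an irreducible
subquotient of type $1$ with $\dim H^w=1$ and
\begin{equation}\label{fund}
\frac{\la_i^w}{D_0}=\frac{1-q_i^2az}{1-az}\quad\text{for the chosen indices},
\qquad\frac{\la_i^w}{D_0}=1\quad\text{for the others},
\end{equation}
where $a\in\CC^*$ is arbitrary. For even indices and $d<m$, this gives
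$P_d=1-az$ with all other $P_i=1$.

For odd indices and $d<n$, multiply the modules \eqref{fund} with the parameters
$a,q^{-2}a,\dots,q^{-2m}a$. The series at $m+1,\dots,m+d$ become
$(1-q^{-2m-2}az)/(1-az)$. Now move the even indices to the front by
\eqref{oddrefl}. Passing an index greater than $m+d$ changes nothing. Each other
swap replaces $z$ by $q^2z$ in the two numerators. The result is
\[
\la_i=\frac{1-q^{2d}az}{1-az}\quad(i\leqslant m),\qquad
\la_i=\frac{1-q^{-2}az}{1-az}\quad(m<i\leqslant m+d),
\]
and $\la_i=1$ otherwise. So $P_{m+d}=1-az$ and all other $P_i=1$. In both cases
the weight of $H^{\st}$ has $\mu_\ell=0$, so that $H=E(1)$ by (W).

{\em The node $m$.} It remains to realize $H=E(1)$ and
\begin{equation}\label{asym}
\la_1=\dots=\la_m=\frac{1-c^2az}{1-az},\qquad\la_{m+1}=\dots=\la_\ell=1
\end{equation}
for all $a,c\in\CC^*$. We use a variant of the asymptotic construction of
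\cite{hj:ar,z:ar}. Let $\Lambda$ be the module \eqref{fund} for the indices
$1,\dots,m$, and let $\varpi=\ve_1+\dots+\ve_m$. Let $\Lambda_k$ be the
irreducible subquotient of
$\Lambda\ot\Lambda(q^{-1})\ot\dots\ot\Lambda(q^{1-k})$ which contains the weight
$k\varpi$. It realizes \eqref{asym} with $c=q^k$.

We first bound $\Lambda_k$ uniformly in $k$. By (W), the hypothesis of $(*)$
holds for $i\ne m$. So the normalized entry of $D^V$ at $v_{-i}$ equals $D_0$
for $i>m$, and it equals $g_k(z)D_0$ for $i\leqslant m$, with one series $g_k$.
By Proposition~\ref{prop:odd}, the line $k\varpi+\ZZ\al_m$ contains at most two
weights. On these weight spaces the block at $v_{-m-1},v_{-m}$ satisfies the
$RTT$-relation, by Lemma~\ref{lem:R}. So $g_k$ is rational of degree at most $1$
by (Y2). By Lemma~\ref{lem:gauss}(iii), a scalar multiple of $L^V(x)$ on
$\Lambda_k$ is a polynomial of degree at most $4$.

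By Lemma~\ref{lem:gauss}(i), the multiplicity of $k\varpi-\be$ is then bounded
in terms of $\be$ alone. Also, $d\leqslant2$ in every odd reflection. Moving
$m+1$ to the front and using (W), we find that all weights of $\Lambda_k$ satisfy
$\mu_i\leqslant k$ for $i\leqslant m$ and $\mu_i\leqslant2m$ for $i>m$.

For $u\in\U$ let $\omega_k(u)$ be the diagonal matrix element of $u$ at the
vector of weight $k\varpi$. By the iterated coproduct, it is a linear
combination, with coefficients independent of $k$, of sums
\[
\sum_{1\leqslant s_1<\dots<s_r\leqslant k}q^{\,n_0k+n_1s_1+\dots+n_rs_r},
\qquad n_i\in\ZZ.
\]
Hence $\omega_k(u)\in\CC[k,q^{\pm k}]$. The functions $k$ and $q^k$ are
algebraically independent, so we can define $\omega(u)$ by the substitution
$k\mapsto0$, $q^k\mapsto c$. Let $M=\U/\{u\mid\omega(\U u)=0\}$. This is a
$\U$-module, and $\dim M_{-\be}$ is the rank of the form $\omega(u'u)$ on
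elements $u',u$ of weights $\be,-\be$. A minor which vanishes for all
$\omega_k$ vanishes for $\omega$. So
$\dim M_{-\be}\leqslant\max_k\dim(\Lambda_k)_{k\varpi-\be}$. Thus $M\in\Oc_\U$
and $\dim M_0=1$, and $M$ is irreducible by its definition. Its highest weight
is obtained from that of $\Lambda_k$ by the same substitution.
\end{proof}

\subsection{The second rank one subalgebra}

Let $\la$ satisfy \eqref{condA}. Set $\la^{[0]}=\la_m$, and for $r=1,\dots,n$
put
\begin{equation}\label{chain}
\la^{[r]}(z)=\la^{[r-1]}(z)\,\frac{\vp_r(q^{-2}z)}{\vp_r(z)},
\end{equation}
where $\vp_r$ is the normalized numerator of $\la^{[r-1]}/\la_{m+r}$ in lowest
terms. Write $\la^\sharp=\la^{[n]}$. These odd reflections lead to the ordering
$\sharp=(1,\dots,m-1,m+1,\dots,\ell,m)$. By Proposition~\ref{prop:odd}, we have
$\la^\sharp=\la_m^\sharp/\la_\ell^{\st}$ in a module with highest weight
$(\la,H)$.

For $\ka=0$ and $H=H(P)$, define a normalized series $P^\sharp$ by
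\begin{equation}\label{cond0}
\la^\sharp(u^2)=\frac{P(u)}{P(-q^{-1}u)}\cdot\frac{P^\sharp(qu)}{P^\sharp(u)}.
\end{equation}
For $\ka=1$ and $H=H(F,G)$, define a normalized series $F^\sharp$ by
\begin{equation}\label{cond1}
\la^\sharp(z)=\frac{F(z)\,G(z)}{F(q^{-2}z)\,G(-q^{-2}z)}\cdot
\frac{F^\sharp(q^2z)}{F^\sharp(z)}.
\end{equation}
Both series exist and are unique, since $q$ is not a root of unity.

\begin{prop}\label{prop:trans}
For a suitable choice of the sign of $\nu_m$, the following holds. Let
$M\in\Oc$ be irreducible with highest weight $(\la,H)$, where $H$ is polynomial.
Then, up to parity, the $\Ac_m$-module $H^\sharp$ is $H(P^\sharp)$ if $\ka=0$,
and it is $H\big(F^\sharp,G(-q^{-2}z)\big)$ if $\ka=1$.
\end{prop}

\begin{proof}
We start with the module $M_H$ from the proof of Proposition~\ref{prop:exist}.
For this module $H^\sharp=H^{\st}$ and $\la^\sharp=1$. On $Z(b)\subset W(b)$ the
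algebra $\Ac_\ell$ acts by $p(u)=1+yu$, where $y$ is a multiple of $\ze$. For
$\Ac_m$ we have $t_1=q$, $t_0=(-1)^\ka q$ and $\chi(\al_1,\al_0)=q^{-1}$. Since
$a_m^r(a_m^+)^r|0\rangle=[r]!\,|0\rangle$, this algebra acts by
\[
p_r=(\rho y)^r\prod_{s=1}^r\frac{1+q^s}{1-t_0^s},
\]
with a constant $\rho\ne0$ independent of $b$. Introduce the series
\[
\Psi_q(u)=\sum_{r\geqslant0}u^r\prod_{s=1}^r\frac{1+q^s}{1-q^s},\qquad
\text{so that}\quad\frac{\Psi_q(qu)}{\Psi_q(u)}=\frac{1-u}{1+qu},\quad
\Psi_q(u)\Psi_q(-u)=\frac1{1-u^2}.
\]
Then $\Ac_m$ acts by $p(u)=\Psi_q(\rho yu)$ if $\ka=0$, and by
$p(u)=(1+\rho yu)\Psi_{q^2}(\rho^2y^2u^2)$ if $\ka=1$. Take tensor products and
use \eqref{FFG}. For $P=\prod(1+y_iu)$ and $G=\prod(1-b_iz)$, we find that the
$\Ac_m$-module $H^\sharp$ of $M_H$ is, respectively,
\begin{equation}\label{sharpS}
H\Big(\prod_i\Psi_q(\rho y_iu)\Big)\qquad\text{or}\qquad
H\Big(F(-\rho^2z)^{-1}\prod_i\Psi_{q^2}(\rho^2b_iz),\ G(\rho^2z)\Big).
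\end{equation}

To find $\rho$, take $H=E(1-bz)$. Then \eqref{sharpS} is
$E\big((1-b'z)^{-1}\big)$ with $b'=(-1)^\ka\rho^2b$. By \eqref{KD}, we have
$K_\ell=K_m$ on this space. By Lemma~\ref{lem:K}, this means that
\[
\frac{1-bz}{1-q^{-2}bz}=\frac{1-q^2b'z}{1-b'z}.
\]
Hence $\rho^2=(-1)^\ka q^{-2}$. For $\ka=0$ we choose the sign of $\nu_m$ so that
$\rho=q^{-1}$. The difference equation for $\Psi$ now turns \eqref{sharpS} into
\eqref{cond0} and \eqref{cond1} with $\la^\sharp=1$.

Now let $M$ be arbitrary. By \eqref{KD} and Proposition~\ref{prop:odd}, the
action of $K_m(x)$ on $H^\sharp$ is isomorphic, up to parity, to the action of
$\la^\sharp(x^2)^{-1}K_\ell(x)$ on $H$. Compare this with the same statement for
$M_H$. By Lemma~\ref{lem:K}, the $\Ac_m$-module $H^\sharp$ of $M$ is the tensor
product of \eqref{sharpS} with $E(\Phi)$, where
$\Phi(q^2z)/\Phi(z)=\la^\sharp(z)$. This is the assertion.
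\end{proof}

\subsection{Finite-dimensionality conditions}

\begin{thm}\label{thm:main}
Let $m,n\geqslant1$ and let $q$ not be a root of unity. Taking the highest
weight gives a bijection between the similarity classes of finite-dimensional
irreducible representations of $\U$ and the following data. In both cases
$\la=(\la_1,\dots,\la_{\ell-1},1)$ is a tuple of normalized series satisfying
\eqref{condA}, and $\la^\sharp$ is computed by \eqref{chain}.
\begin{itemize}
\item[\rm(i)] For $\osp_{2m+2|2n}^{(2)}$, the pairs $(\la,P)$, where $P$ is a
normalized polynomial, such that \eqref{cond0} holds for a normalized
polynomial $P^\sharp$.
\item[\rm(ii)] For $\sll_{2m+1|2n+1}^{(4)}$ with $m\ne n$, the triples
$(\la,F,G)$, where $F,G$ are normalized polynomials and $G(z),G(-z)$ are
coprime, such that \eqref{cond1} holds for a normalized polynomial $F^\sharp$.
\end{itemize}
\end{thm}

\begin{proof}
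Let $M$ be a finite-dimensional irreducible $\U$-module. By
Proposition~\ref{prop:borel} it is irreducible over $\B$, so it has a highest
weight, which satisfies \eqref{condA}. By Proposition~\ref{prop:face}, both
$H^{\st}$ and $H^\sharp$ are tops of finite-dimensional irreducible rank one
modules. The necessity of the conditions follows from
Propositions~\ref{prop:one} and~\ref{prop:trans}.

Suppose that two such modules have the same highest weight. By
Corollary~\ref{cor:unique} we may identify them as graded $\U^+$-modules. Apply
(W) to the triples of degrees $\al_0,\ve_1,\dots,\ve_\ell$. It shows that the set
of weights determines the action of all $k_i^2$. After a sign automorphism, the
two actions of each $k_i$ agree. The difference of the two actions of $f_i$ then
super-commutes with $\U^+$. It is nilpotent, so it is zero by irreducibility.
Thus the modules are similar.

Conversely, take data as in (i) or (ii). The functions $\la^\sharp$,
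$\la^\sharp/\la_m$ and $\la_{m+1}$ are finite and nonzero at infinity. Hence so
is $\la_m/\la_{m+1}$. Proposition~\ref{prop:exist} gives an irreducible
$\U$-module $M$ in $\Oc_\U$ with this highest weight. Each of the generators
$e_i,f_i$ other than $e_0$ and $f_\ell$ increases some coordinate of the weight,
so it is locally nilpotent.

By Propositions~\ref{prop:one}, \ref{prop:face} and~\ref{prop:trans}, the rank
one modules with tops $H^{\st}$ and $H^\sharp$ are finite-dimensional. The first
fact shows that $f_\ell$ is nilpotent on $H^{\st}$. The second gives a line
parallel to $\ve_m$ which meets the set of weights in a nonempty finite set. By
(W) for $\al_1,\dots,\al_{m-1}$, there is such a line parallel to $\ve_1$. So a
power of $e_0$ kills some nonzero weight vector. By the Serre relations, the
vectors killed by a power of $e_0$ form a submodule, and the same holds for
$f_\ell$. Thus both are locally nilpotent on $M$.

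Now (W) applies to every $\al_i$ with $i\ne m$. The linear parts of these
reflections generate a group which contains all sign changes of the coordinates.
The coordinates of the weights are bounded above, so they are also bounded
below. Hence $M$ has finitely many weights, and $\dim M<\infty$.
\end{proof}

\begin{example}
The vector representation has $\la_1=(1-q^2z)/(1-z)$, all other $\la_i=1$, and
$H=E(1)$. Here $\la^\sharp=1$. For a second example, let $\ka=1$ and $F=1$, and
let $G$ have generic roots. Put $\la_i=G(q^{2n}z)/G(-q^{-2}z)$ for
$i\leqslant m$ and $\la_i=1$ for $i>m$. Then $\la^\sharp=G(z)/G(-q^{-2}z)$, so
that \eqref{cond1} holds with $F^\sharp=1$. This gives a finite-dimensional
irreducible module whose highest weight space has dimension
$2^{\lceil(\deg G)/2\rceil}$.
\end{example}

\appendix

\section{The vector and oscillator representations}

\begin{proof}[Proof of Lemma~\ref{lem:VW}]
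We treat the radical in $\wt\U^+$; the argument for $\wt\U^-$ is the same.
Suppose that it acts nontrivially. Take a homogeneous element $r$ of it, of
minimal height, which does so. Let $\ga=\sum\ga_i\al_i$ be its degree and put
$k=\prod k_i^{\ga_i}$. Modulo radical elements of smaller height, we have
$[r,f_j]=0$ and $\De(r)=r\ot1+k\ot r$. So the antipode satisfies
$S(r)=-k^{-1}r$. Comparing $S^2(r)=q^{-(\ga,\ga)}r$ with
$S^2(e_i)=q^{-(\al_i,\al_i)}e_i$ gives
\begin{equation}\label{casimir}
(\ga,\ga)=\sum_i\ga_i(\al_i,\al_i).
\end{equation}
For $\ga=N\de$ the right hand side is $2N(m-n)$. So $r$ can have weight zero only
if $m=n$.

Neither $V$ nor $W(b)$ has a proper nonzero graded subspace stable under the
$f_j$. So $r$ acts bijectively, which forces $\ga=N\de$. Therefore $m=n$ and
$\ka=0$, and $r$ acts as a scalar $c\ne0$.

Suppose that $N$ is odd. Then every word of degree $N\de$ in the $e_i$ kills
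$v_1\in V$. In $W(b)$, consider the basis vectors with first component
$|s\rangle$ for large $s$ and the other components fixed. The eigenvalue of such
a word is an odd Laurent polynomial in $q^s$, since $a_1$ occurs $N$ times. In
both cases $c=0$, a contradiction.

Suppose that $N$ is even. Each word of degree $N\de$ has even length and $2N$
odd letters. So $S$ sends it to $k^{-1}$ times the reversed word, and the
reversal of $r$ acts as $-c$. On the other hand, there is an anti-automorphism of
an algebra of operators which sends each $e_i$ to $\pm e_i$. For $V$ it comes from
the reflection $v_i\leftrightarrow v_{-i}$ of the cycle. For $W(b)$ it sends
$a_j\mapsto-a_j$ and $q^s\mapsto q^{-1-s}$ on $\mathcal F_j$ for $j\leqslant m$,
and it fixes the remaining $a_j$ and all $a_j^+$. Hence the reversal of $r$ acts
as $c$. Again $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
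We may take $y=1$. Put $u=v_{0'}$ and $\eta=(-1)^{|\ve_1|}$, and let $V'$ be the
span of the other basis vectors. Changing the sign of $u$ changes the signs of
$e_0$ and $f_0$. So $R$ preserves $(u\ot V')\oplus(V'\ot u)$. The generators with
$i\geqslant1$ act trivially on $u$ and irreducibly on $V'$. Hence there are
series $b,b',c,c'$ such that, for all $v\in V'$,
\[
R(u\ot v)=b\,u\ot v+\eta xc\,\tau(u\ot v),\qquad
R\,\tau(u\ot v)=b'\,\tau(u\ot v)+\eta x^{-1}c'\,u\ot v.
\]
Let $a_\pm$ be the eigenvalues of $R$ on $v_{\pm1}\ot v_{\pm1}$. Apply (L2) for
$f_0$ to $u\ot v_1$ and its flip. Apply it for $e_0$ to $v_1\ot v_1$, and to
$u\ot v_{-1}$ and its flip. We get
\[
a_+=q_1b+c=q_1^{-1}b'+c'=q_1^{-1}b+c',\qquad
a_-=q_1^{-1}b+zc=q_1b'+z^{-1}c'.
\]
Therefore $b'=b$ and $c'=zc$. Up to a common factor,
\[
b=1-z,\qquad c=q_1^{-1}-q_1,\qquad a_\pm=q_1^{-1}-q_1z.
\]
Now apply $f_0$ to the two formulas for $R$, with $v=v_0$ and, if $\ell>1$, with
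$v=v_2$. In the latter case also apply $e_0$ with $v=v_{-2}$. This gives the
diagonal entry $b$ at $v_0\ot v_1$, and it gives \eqref{PS} on the weights
$\pm(\ve_1+\ve_2)$.

The rest follows from (L2) for the generators with $0<i<\ell$. They act
trivially on $V_0$ and irreducibly on $V_\pm$. Under them, $V_\pm\ot V_\pm$ is a
sum of two non-isomorphic irreducible graded modules, both containing the weight
$\pm(\ve_1+\ve_2)$, and the Perk--Schultz matrix is an intertwiner.
\end{proof}

\end{document}
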